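\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{A short proof of permanence for a size-structured forest model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of F.~Herrera and S.~Trofimchuk that the forest model of C.~Barril et al.\ has a compact global attractor separated from zero. Boundedness follows from one linear differential inequality. Persistence follows from an exact identity for the future offspring of the living trees. The proof also shows that the attractor attracts neighbourhoods of compact sets, without any monotonicity assumption. Its elements are Lipschitz functions, and they are differentiable at every point if the fertility is differentiable or the growth rate is non-increasing. An example shows that otherwise they can have corners.
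\end{abstract}

\end{frontmatter}

\section{Introduction and main results}\label{intro}

Trees compete for light, and the competition is one-sided: a tree is shaded only by those above it. Barril, Calsina, Diekmann and Farkas \cite{BCDF} derived from this principle the following renewal equation for the birth rate $b(t)$ of a forest:
\begin{equation}\label{RE}
b(t)=\int_0^\infty \beta\left(x_m+\int_0^a g\left(e^{-\mu(\tau-a)}\int_a^\infty e^{-\mu s}b(t-s)\,ds\right)d\tau\right)e^{-\mu a}b(t-a)\,da .
\end{equation}
Here $\mu>0$ is the mortality, $x_m\ge0$ is the height of a seedling, $\beta(x)$ is the fertility at height $x$, and $g(y)$ is the growth rate of a tree shaded by $y$ older trees. Throughout the paper we assume:

\vspace{2mm}

\noindent{\bf (H)} $\beta:[x_m,+\infty)\to\R_+$ is globally Lipschitz, with constant $L$. The function $g:\R_+\to(0,+\infty)$ is continuous, and $g(+\infty)=0$.

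\vspace{2mm}

Fix $\rho\in(0,\mu)$. The phase space is the cone $\Phi=L^1_\rho(\R_-,\R_+)$ of non-negative measurable functions with $|\phi|_\rho:=\int_{-\infty}^0|\phi(s)|e^{\rho s}ds<\infty$. A \emph{solution} with initial datum $\phi\in\Phi$ is a function $b\ge 0$ that equals $\phi$ on $(-\infty,0)$, is continuous on $\R_+$ and satisfies (\ref{RE}) there. An \emph{entire solution} is a bounded continuous function $c\geq 0$ that satisfies (\ref{RE}) on all of $\R$. We write $b_t(s)=b(t+s)$, $s\le0$. The next result is known \cite{BCDF,HT}; for completeness, it is proved in the Appendix.

\begin{proposition}\label{P1}
Each $\phi\in\Phi$ determines exactly one solution $b$, and the map $\phi\mapsto b|_{[0,T]}\in C[0,T]$ is continuous for every $T>0$. Thus $\mathfrak F^t\phi=b_t$ defines a continuous semiflow on $\Phi$.
\end{proposition}

Let $\mathcal N$ be the set of initial data whose solutions vanish identically on $\R_+$. The positive equilibria are the positive roots of $R(b)=1$, where
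$$
R(b)=\int_0^\infty\beta\left(x_m+\int_0^a g\left(\frac{e^{-\mu\tau}}{\mu}\,b\right)d\tau\right)e^{-\mu a}da .
$$
Their local stability was studied by linearisation in \cite{BCDF,HT2}. The global dynamics was described by Herrera and Trofimchuk, whose main result is \cite[Theorem 3]{HT}. Our aim is to give a simpler proof of it, in the following form.

\begin{thm}\label{main}
Suppose that $\beta(x_m)<\mu$, $R(0)>1$, and $\beta>0$ a.e.\ on some half-line $[x_0,+\infty)$. Then $\mathcal N=\{0\}$, and the open set $\Phi\setminus\mathcal N$ contains a non-empty compact set $\mathcal A$, with $\mathfrak F^t\mathcal A=\mathcal A$ for all $t\ge0$, which has the following properties.
\begin{itemize}
\item[(a)] For every $n\in\N$ and every solution $b$ with initial datum $\phi\in\Phi\setminus\mathcal N$,
\begin{equation}\label{att}
\lim_{t\to+\infty}\ \inf_{\psi\in\mathcal A}\Big(|b_t-\psi|_\rho+\max_{[-n,0]}|b_t-\psi|\Big)=0 .
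\end{equation}
The limit is uniform in $\phi$ on a neighbourhood of each compact subset of $\Phi\setminus\mathcal N$.
\item[(b)] There are positive numbers $\theta_1\le\theta_2$ and $\theta_3$ such that every $\psi\in\mathcal A$ satisfies $\theta_1\le\psi(s)\le\theta_2$ for $s\le0$ and is Lipschitz with constant $\theta_3$. In particular, $\psi$ is differentiable a.e.\ and $|\psi'|\le\theta_3$.
\item[(c)] If $\beta$ is differentiable or $g$ is non-increasing, then every $\psi\in\mathcal A$ is differentiable at each point.
\end{itemize}
\end{thm}

The hypotheses are those of \cite[Theorem 3]{HT}. The equality $\mathcal N=\{0\}$ and the uniformity in (a) are additional conclusions; in \cite{HT} the uniformity is obtained for monotone $\beta$ and $g$. One clause of the original statement needs a qualification. There the elements of $\mathcal A$ are called differentiable, with no extra condition. If this means almost everywhere, it is contained in (b). If it means at every point, it is false in that generality, so a condition such as the one in (c) is needed:

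\begin{proposition}\label{P2}
There are $\mu,x_m,\beta,g$ satisfying the hypotheses of Theorem \ref{main} for which (\ref{RE}) has a positive periodic solution with a corner. Every closed set attracting this solution contains its orbit.
\end{proposition}

In \cite{HT}, boundedness is proved by comparing a Volterra inequality with a second order differential equation. Persistence is proved by a case analysis with repeated extraction of limit solutions, and it relies on an eventual positivity theorem from \cite{ST}. The attractor is then supplied by an abstract result from the same book. Our proof uses only textbook real analysis. It rests on the observation that the whole life of a tree is determined by the size $P$ of the population at its birth. Hence the total future offspring $U$ of the living trees satisfies
$$
U'(t)=\big(R(\mu P(t))-1\big)\,b(t).
$$
So $U$ cannot decrease while the population is small, and this leads directly to persistence.

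Several ingredients are borrowed. The quantity $U$ is an undiscounted form of Fisher's total reproductive value \cite{Fi}, and similar weights are usual in Lyapunov functionals for age-structured models, e.g.\ \cite{MMW}. The number of older individuals serves as an integration variable in \cite{Cu,HT}. A formula for $b'$, the primitive $G$ of $g$ and the representation (\ref{log}) below appear in \cite{HT}, and a version of (\ref{xprime}) appears in \cite{HT2}. Passing by compactness from the persistence of one quantity to that of another is a standard device \cite{ST}.

As an application, we also recover the second result of Herrera and Trofimchuk \cite[Theorem 4]{HT}, keeping their idea of comparison with the map $b\mapsto bR(b)$.

\begin{thm}\label{mono}
Suppose that $\beta$ is non-decreasing, $g$ is non-increasing, and $R$ takes the value $1$ at most once.
\begin{itemize}
\item[(a)] If $R(0)>1$ and $\beta(x_m)<\mu$, then Theorem \ref{main} holds with $\mathcal A=\{b_*\}$, where $R(b_*)=1$. Moreover, $\sup_{t\ge0}|b(t)-b_*|\to0$ as $|\phi-b_*|_\rho\to0$.
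\item[(b)] If $\beta(x_m)\ge\mu$, then every solution with $\phi\ne0$ is unbounded on $\R_+$.
\item[(c)] If $R(0)\le1$, then every solution tends to $0$ as $t\to+\infty$.
\end{itemize}
\end{thm}

The paper is organised as follows. Section \ref{S2} derives three differential relations from (\ref{RE}), and Section \ref{S3} deduces both theorems from them. Propositions \ref{P1} and \ref{P2} are proved in the Appendix.

\section{Differential relations for $P$, $b$ and $U$}\label{S2}

Put $\nu=\mu-\beta(x_m)$, $\bar g=\max g$ and $G(p)=\int_0^pg(y)\,dy$. For $a,p\ge0$, define
$$
X(a,p)=x_m+\int_0^ag(e^{-\mu\tau}p)\,d\tau,\quad k(a,p)=e^{-\mu a}\beta(X(a,p)),\quad v(a,p)=\int_a^\infty k(r,p)\,dr .
$$
For a tree born into a population of size $p$, $X(a,p)$ is its height at age $a$ and $v(a,p)$ is its expected offspring after that age. Note that $v(0,p)=R(\mu p)$ and
\begin{equation}\label{log}
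X(a,p)=x_m+\frac1\mu\int_{e^{-\mu a}p}^{p}\frac{g(z)}z\,dz,\qquad p>0 .
\end{equation}
Since $k(a,p)\le(\beta(x_m)+L\bar ga)e^{-\mu a}$, the functions $k$ and $v$ are continuous, and there is $C>0$ such that
\begin{equation}\label{decay}
0\le k(a,p),\ v(a,p)\le Ce^{-\rho a}.
\end{equation}
With a solution $b$ we associate
$$
P(t)=\int_{-\infty}^te^{-\mu(t-s)}b(s)\,ds,\qquad U(t)=\mathcal Ub_t:=\int_{-\infty}^tv(t-s,P(s))\,b(s)\,ds .
$$
The argument of $g$ in (\ref{RE}) equals $e^{-\mu\tau}P(t-a)$, so that equation reads
\begin{equation}\label{RE2}
b(t)=\mathcal Fb_t:=\int_{-\infty}^tk(t-s,P(s))\,b(s)\,ds .
\end{equation}
The functionals $\mathcal F,\mathcal U:\Phi\to\R_+$ are continuous. Indeed, if $\phi_j\to\phi$, then $P_j(s)\to P(s)$ for each $s\le0$. By (\ref{decay}) and dominated convergence,
\begin{equation}\label{cont}
|\mathcal F\phi_j-\mathcal F\phi|\le C|\phi_j-\phi|_\rho+\int_{-\infty}^0|k(-s,P_j(s))-k(-s,P(s))|\,\phi(s)\,ds\to0,
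\end{equation}
and the same argument applies to $\mathcal U$.

\begin{lem}\label{L1}
For every solution, $P$, $b$ and $U$ are locally absolutely continuous on $\R_+$, and almost everywhere
\begin{equation}\label{three}
P'=b-\mu P,\qquad |b'+\nu b|\le LG(P),\qquad U'=(R(\mu P)-1)\,b .
\end{equation}
Moreover,
\begin{equation}\label{future}
U(t)\le\int_t^\infty b(\tau)\,d\tau,\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Each of the three functions has the form $W(t)=\int_{-\infty}^tw(t-s,P(s))b(s)\,ds$, with $w=e^{-\mu a}$, $k$ or $v$. In each case $w$ is Lipschitz in $a$, and $\partial_aw=O(e^{-\rho a})$ uniformly in $p$. Therefore $W$ is locally absolutely continuous, with
$$
W'(t)=w(0,P(t))\,b(t)+\int_{-\infty}^t\partial_aw(t-s,P(s))\,b(s)\,ds\quad\text{a.e.}
$$
Indeed, by Fubini's theorem the integral of the right-hand side over $[0,t]$ is $W(t)-W(0)$.

The choices $w=e^{-\mu a}$ and $w=v$ give the two equalities in (\ref{three}), because $\partial_av=-k$. For $w=k$ we have $k(0,p)=\beta(x_m)$ and $|\partial_ak+\mu k|\le Le^{-\mu a}g(e^{-\mu a}p)$. For fixed $t$, the function
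\begin{equation}\label{y}
y(s)=e^{-\mu(t-s)}P(s)=\int_{-\infty}^se^{-\mu(t-r)}b(r)\,dr,\qquad s\le t,
\end{equation}
increases from $0$ to $P(t)$. Hence
$$
|b'(t)+\nu b(t)|\le L\int_{-\infty}^tg(y(s))\,y'(s)\,ds=LG(P(t)).
$$
Finally, $b(\tau)\ge\int_{-\infty}^tk(\tau-s,P(s))b(s)\,ds$ for $\tau\ge t$. Integration in $\tau$ gives (\ref{future}). \qed
\end{proof}

\section{Boundedness and persistence. Proofs of Theorems \ref{main} and \ref{mono}}\label{S3}

\begin{lem}\label{L2}
Let $\beta(x_m)<\mu$. There is $K>0$ with the following property. The solutions starting in any bounded set $B\subset\Phi$ are uniformly bounded on $\R_+$, and for some $T=T(B)\geq 0$ they satisfy $b,P\le K$ and, almost everywhere, $|b'|\le K$ on $[T,+\infty)$.
\end{lem}

\begin{proof}
Since $g(+\infty)=0$, the number $D=\sup_{p\ge0}(LG(p)-\nu\mu p/4)$ is finite. Put $V=b+\nu P/2$. From (\ref{three}) and $0<\nu\le\mu$ we get
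$$
V'\le-\frac\nu2\,b-\frac{\nu\mu}2\,P+LG(P)\le-\frac\nu2\,V+D .
$$
Thus $V(t)\le V(0)e^{-\nu t/2}+2D/\nu$, where $V(0)\le(C+\nu/2)|\phi|_\rho$. This bounds $b$ and $P$, and then (\ref{three}) bounds $b'$. \qed
\end{proof}

\begin{cor}\label{C1}
Let $\beta(x_m)<\mu$, let $b^j$ be solutions whose initial data $\phi_j$ form a bounded set, and let $t_j\to+\infty$. Along a subsequence, $b^j(t_j+\cdot)$ converges locally uniformly to a $K$-Lipschitz entire solution $c:\R\to[0,K]$, and $b^j_{t_j+t}\to c_t$ in $\Phi$ for each $t\in\R$.
\end{cor}

\begin{proof}
The Arzel\`a--Ascoli theorem gives the limit $c$. In the integral defining $|b^j_{t_j+t}-c_t|_\rho$, the part over $s\ge-t_j-t$ tends to zero by dominated convergence. The rest is at most $e^{-\rho(t_j+t)}(|\phi_j|_\rho+K/\rho)$. Since $\mathcal F$ is continuous, $c(t)=\mathcal Fc_t$. \qed
\end{proof}

In the next two lemmas we assume the hypotheses of Theorem \ref{main}.

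\begin{lem}\label{L3}
We have $\mathcal N=\{0\}$. Moreover, there is $u>0$ with the following property: for each $\phi\ne0$ there are a bounded neighbourhood $B$ of $\phi$ and a time $t_1$ such that all solutions starting in $B$ satisfy $U(t)\ge u$ for $t\ge t_1$.
\end{lem}

\begin{proof}
Since $g(0)>0$, the continuous function $X(\cdot,p)$ tends to $+\infty$. As $\beta$ does not vanish identically on any half-line, $v$ is positive everywhere. Hence $\phi\ne0$ implies $U(t)>0$ for all $t\ge0$, and (\ref{future}) shows that $\mathcal N=\{0\}$.

Choose $\delta,\eta>0$ such that $R(\mu p)\ge1+\eta$ for $p\in[0,\delta]$, and then $h>0$ such that $Ke^{-\mu h}\le\delta/2$. Set
$$
u=\frac\delta2\,\min_{0\le p\le K}v(h,p)>0 .
$$
Fix $\phi\neq0$. Consider the solutions starting in the unit ball around $\phi$, and let $T$ be the corresponding time from Lemma \ref{L2}. If $t\ge T+h$ and $P(t)>\delta$, then
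$$
\int_{t-h}^tb(s)\,ds\ge P(t)-e^{-\mu h}P(t-h)>\frac\delta2 .
$$
This gives $U(t)>u$, because $v$ is non-increasing in $a$. By (\ref{three}), it follows that
\begin{equation}\label{trap}
U'\ge\eta b\ge0\quad\text{on every subinterval of } [T+h,+\infty)\text{ on which } U\le u .
\end{equation}

Suppose that the solution starting at $\phi$ has $U\le u$ on all of $[T+h,+\infty)$. Then $U$ increases to a limit $\ell\in(0,u]$, and (\ref{trap}) and (\ref{future}) give
$$
\ell-U(t)\ge\eta\int_t^\infty b(\tau)\,d\tau\ge\eta\,U(t).
$$
Letting $t\to+\infty$, we obtain $0\ge\eta\ell$, which is false. So $U(t_1)>u$ for some $t_1\ge T+h$. By continuity, the same inequality holds for all initial data near $\phi$. By (\ref{trap}), $U$ cannot fall below $u$ afterwards. \qed
\end{proof}

\begin{lem}\label{L4}
If $c$ is an entire solution and $c_s\ne0$ for every $s\in\R$, then $c(t)>0$ for every $t\in\R$.
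\end{lem}

\begin{proof}
The function $P$ associated with $c$ is positive, bounded and of class $C^1$. Fix $t$, and for $s\le t$ let $x(s)=X(t-s,P(s))$. Since $g$ has a positive minimum on $[0,\sup P]$, we have $x(-\infty)=+\infty$. By (\ref{log}), $x$ is of class $C^1$ and, with $y(s)=e^{-\mu(t-s)}P(s)$,
\begin{equation}\label{xprime}
x'(s)=-g(P(s))+\frac{c(s)}{\mu P(s)}\big(g(P(s))-g(y(s))\big).
\end{equation}
Suppose that $c(t)=0$. Then (\ref{RE2}) gives $\beta(x(s))c(s)=0$ for all $s\le t$. Take a half-line $J=(-\infty,s_0)$ on which $x>x_0$. We claim that
$$
\{s\in J:\ c(s)=0\}=\{s\in J:\ x'(s)\ne0\}.
$$
If $c(s)=0$, then $x'(s)<0$ by (\ref{xprime}). Conversely, if $x'(s)\ne0$, then $x$ maps every small interval around $s$ onto a non-degenerate interval, which contains points where $\beta>0$. So $c$ has zeros arbitrarily close to $s$, and $c(s)=0$.

The set in the claim is therefore both closed and open in $J$. It is non-empty because $x$ is not constant on $J$. Hence $c=0$ on $J$, contrary to $c_{s_0}\ne0$. \qed
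\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\mathcal E$ be the set of $K$-Lipschitz entire solutions $c:\R\to[0,K]$ such that $\mathcal Uc_t\ge u$ for all $t\in\R$, and put
$$
\mathcal A=\{c_0:\ c\in\mathcal E\}\subset\Phi\setminus\{0\}.
$$
For functions with values in $[0,K]$, locally uniform convergence implies convergence of all segments in $\Phi$. Since $\mathcal F$ and $\mathcal U$ are continuous, the Arzel\`a--Ascoli theorem shows that $\mathcal E$ is compact for locally uniform convergence. Hence $\mathcal A$ is compact in $\Phi$. Since $\mathcal E$ is invariant under all time shifts, $\mathfrak F^t\mathcal A=\mathcal A$.

(a) Take $B$ as in Lemma \ref{L3}, any solutions $b^j$ starting in $B$, and any $t_j\to+\infty$. By that lemma, the limit $c$ provided by Corollary \ref{C1} lies in $\mathcal E$. So a subsequence of $b^j_{t_j}$ converges to $c_0\in\mathcal A$, both in $\Phi$ and uniformly on $[-n,0]$. This shows that $\mathcal A\ne\emptyset$ and that (\ref{att}) holds uniformly on $B$. A compact subset of $\Phi\setminus\{0\}$ is covered by the interiors of finitely many such sets $B$.

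(b) By Lemma \ref{L4}, the continuous function $c\mapsto c(0)$ is positive on the compact set $\mathcal E$. Let $\theta_1>0$ be its minimum. By shift invariance, $c\geq\theta_1$ on $\R$ for all $c\in\mathcal E$. Take $\theta_2=\theta_3=K$.

(c) For $c\in\mathcal E$ we have $e^{\mu t}c(t)=\int_{-\infty}^t\beta(X(t-s,P(s)))e^{\mu s}c(s)\,ds$. The integrand is continuous, and it is Lipschitz in $t$ with constant $L\bar gKe^{\mu s}$. By dominated convergence, $c'(t)$ exists as soon as $\beta$ is differentiable at $x(s)=X(t-s,P(s))$ for a.e.\ $s<t$. This is automatic if $\beta$ is differentiable. If $g$ is non-increasing, then $x'<0$ by (\ref{xprime}), since $y\le P$. So $x$ has a $C^1$ inverse, which maps the null set where $\beta'$ does not exist to a null set. \qed

\vspace{2mm}

The explicit upper bound of \cite[Corollary 10]{HT} also follows from (\ref{three}). If $c\in\mathcal E$ and $M=\sup c$, then $c'\le-\nu c+LG(M/\mu)$ a.e.\ on $\R$, so $\nu M\le LG(M/\mu)$. Hence we may take for $\theta_2$ the largest root of $\nu\theta=LG(\theta/\mu)$, and then $\theta_3=2\nu\theta_2$.

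\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{mono}.}
Here $R$ is non-increasing. For $y,p>0$, put
$$
H(y,p)=\beta\left(x_m+\frac1\mu\max\left\{0,\int_y^p\frac{g(z)}z\,dz\right\}\right).
$$
This function is non-decreasing in $p$, and $\int_0^pH(y,p)\,dy=\mu pR(\mu p)$ by (\ref{log}). Let $c$ be an entire solution, and put $p_-=\inf P$, $p_+=\sup P$. With $y(s)$ as in (\ref{y}), equation (\ref{RE2}) says that $c(t)=\int H(y(s),P(s))y'(s)\,ds$, the integral being taken over those $s\le t$ for which $P(s)>0$. Replacing $P(s)$ by $p_\pm$ and using $p_-\le y(t)\le p_+$, we get
$$
\mu p_-R(\mu p_-)\le c(t)\le\mu p_+R(\mu p_+),\qquad t\in\R
$$
(each bound is trivial if the corresponding $p_\pm$ is zero). Since $\mu P(t)$ is an average of values of $c$,
\begin{equation}\label{pm}
p_-R(\mu p_-)\le p_-\le p_+\le p_+R(\mu p_+).
\end{equation}

(a) As $\beta$ is non-decreasing and not identically zero, Theorem \ref{main} applies. For $c\in\mathcal E$ we have $p_-\geq\theta_1/\mu>0$, so (\ref{pm}) gives $1\le R(\mu p_+)\le R(\mu p_-)\le1$. Thus $\mu P\equiv b_*$ and $c=P'+\mu P\equiv b_*$. By Theorem \ref{main}(a), $b(t)\to b_*$ uniformly for $\phi$ near $b_*$. Together with the continuous dependence on finite intervals, this proves the stability assertion.

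(b) We have $R\ge\beta(x_m)/\mu\ge1$. Since $R$ is non-increasing and equals $1$ at most once, $R>1$ everywhere. Also $b\ge\mu P$, so $P'\ge0$ and $b\ge\mu P(0)>0$ on $\R_+$. If $b$ were bounded there, $P$ and $U$ would be bounded too. But then (\ref{three}) would give $U'\ge\mathrm{const}>0$, a contradiction.

(c) In this case $\beta(x_m)/\mu\le R(b)<1$ for all $b>0$. By (\ref{pm}), the only entire solution is zero. Corollary \ref{C1} then shows that every solution tends to zero. \qed

\section{Conclusion}

The permanence of model (\ref{RE}) can be read from the three relations (\ref{three}). The first two bound the solutions, and the third keeps the future offspring $U$ above a fixed level. A connectedness argument and compactness turn this into a lower bound for the birth rate. The condition that $\beta>0$ a.e.\ on $[x_0,+\infty)$ was used only in a weaker form: $\beta$ does not vanish identically on any non-degenerate subinterval of $[x_0,+\infty)$.

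\section{Appendix}

\noindent{\bf Proof of Proposition \ref{P1}.}
On $[0,T]$, equation (\ref{RE2}) takes the form $b=\mathcal T_\phi b$, where
$$
(\mathcal T_\phi b)(t)=r_\phi(t)+\int_0^tk(t-s,P(s))b(s)\,ds,\qquad r_\phi(t)=\int_{-\infty}^0k(t-s,P(s))\phi(s)\,ds ,
$$
and $P$ is computed from $\phi$ and $b$. We have $0\le r_\phi\le C|\phi|_\rho$, and the map $\phi\mapsto r_\phi\in C[0,T]$ is continuous by the argument used in (\ref{cont}). Since $k\le C$, the operator $\mathcal T_\phi$ preserves the closed set
$$
S_\phi=\{b\in C[0,T]:\ 0\le b(t)\le C|\phi|_\rho e^{Ct}\}.
$$
By Gronwall's inequality, every solution lies in $S_\phi$. This proves existence, uniqueness and continuous dependence at $\phi=0$.

Now let $\phi,\psi$ lie in a small ball around a non-zero element of $\Phi$, and let $b\in S_\phi$, $\tilde b\in S_\psi$. On $[0,T]$ the corresponding functions $P,\tilde P$ have a uniform positive lower bound, because $P(s)\ge e^{-\mu T}P(0)$. Moreover, $|P-\tilde P|(s)\le|\phi-\psi|_\rho+\int_0^s|b-\tilde b|$, and (\ref{log}) gives $|\partial_pX|\le\bar g/(\mu p)$. Hence, with $M$ depending only on the ball and on $T$,
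$$
|\mathcal T_\phi b-\mathcal T_\psi\tilde b|(t)\le\max_{[0,T]}|r_\phi-r_\psi|+M|\phi-\psi|_\rho+M\int_0^t|b(s)-\tilde b(s)|\,ds .
$$
For $\psi=\phi$, this shows that $\mathcal T_\phi$ is a contraction of $S_\phi$ in the norm $\max_te^{-2Mt}|b(t)|$, which gives existence and uniqueness. For two solutions, the same estimate and Gronwall's inequality give continuous dependence. The semiflow is then continuous, since translations are continuous in $L^1_\rho$. \qed

\vspace{2mm}

\noindent{\bf Proof of Proposition \ref{P2}.}
We first choose a periodic function $b$ with a corner. We then choose $g$ so that most trees born during one period eventually have the same height, and finally solve (\ref{RE2}) for $\beta$. Let $\mu=1$, $x_m=0$ and $\varepsilon=10^{-3}$.

\emph{The solution.} Let $\Lambda$ be the $1$-periodic function equal to $\max\{0,1-|s-2\varepsilon|/(2\varepsilon)\}$ on $[0,1]$. Its mean is $2\varepsilon$, so there is a $1$-periodic $C^1$ function $q$ with $q'=1-\Lambda/(2\varepsilon)$ and $\min q=0$. Since $q'\le1$, we have $0\le q\le1$. Put
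$$
P=e^{\varepsilon q},\quad b=P'+P=(1+\varepsilon-\Lambda/2)P,\quad \sigma(s)=s+2-q(s),\quad w=e^{q-2}b .
$$
Then $b$ is Lipschitz, $1/2\le b\le2$, and $b$ has a corner at $2\varepsilon$. Since $P$ is bounded, $P(t)=\int_{-\infty}^te^{s-t}b(s)\,ds$. Also $\sigma(s+1)=\sigma(s)+1$, and $\sigma$ equals a constant $\sigma_0$ on $[4\varepsilon,1]$.

\emph{The growth rate.} Choose $y_0\in(0,1)$ and a positive continuous $g$ with $g(+\infty)=0$ such that
$$
g=1\ \text{on } [0,y_0],\qquad g=1+\frac1\varepsilon\ \text{on } [1,e^\varepsilon],\qquad \int_0^1\frac{g(z)-1}z\,dz=-2 .
$$
The last condition can be met by taking $y_0$ small and $g<1$ on part of $(y_0,1)$. For $t-s\ge a_0:=\varepsilon-\ln y_0$ we have $e^{s-t}P(s)\le y_0$, so (\ref{log}) gives
\begin{equation}\label{focus}
X(t-s,P(s))=t-s+\int_0^{P(s)}\frac{g(z)-1}z\,dz=t-\sigma(s).
\end{equation}

\emph{The fertility.} We first find a positive, Lipschitz, $1$-periodic function $\kappa$ such that
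\begin{equation}\label{kappa}
b(t)=\int_0^1\kappa(t-\sigma(s))\,w(s)\,ds,\qquad t\in\R .
\end{equation}
Put $m=\int_{4\varepsilon}^1w(s)\,ds$. Equation (\ref{kappa}) is equivalent to
$$
\kappa(t)=\frac1m\left(b(t+\sigma_0)-\int_0^{4\varepsilon}\kappa(t+\sigma_0-\sigma(s))\,w(s)\,ds\right).
$$
Since $\max w\le4e\min w$, we have $\int_0^{4\varepsilon}w(s)\,ds\le m/8$. So the right-hand side is a contraction of the Banach space of $1$-periodic Lipschitz functions, and it preserves the closed set $\{1/4\le m\kappa\le2\}$. Its fixed point is the required $\kappa$.

Let $x_0=a_0\bar g$, $E(x)=\min\{1,e^{x_0+1-x}\}$ and $\chi(x)=E(x)-E(x+1)$. Then $\chi=0$ for $x\le x_0$, $\chi>0$ for $x>x_0$, and $\sum_{n\in\mathbb Z}\chi(x+n)=1$. Define
$$
\beta(x)=e^x\chi(x)\kappa(x),\qquad x\ge0 .
$$
This function is globally Lipschitz, since $e^x\chi(x)$ is constant for $x\ge x_0+1$. Moreover, $\beta(0)=0$ and $\beta>0$ on $(x_0,+\infty)$. Integrating (\ref{kappa}) over a period and using $w\le b/e$, we find
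$$
R(0)=\int_0^\infty\chi(a)\kappa(a)\,da=\int_0^1\kappa(a)\,da=\frac{\int_0^1b(s)\,ds}{\int_0^1w(s)\,ds}\ge e>1 .
$$
So all hypotheses of Theorem \ref{main} hold.

It remains to check that $b$ is a solution. For $s\le t$ we have
$$
k(t-s,P(s))\,b(s)=(\chi\kappa)(t-\sigma(s))\,w(s).
$$
If $t-s\ge a_0$, this follows from (\ref{focus}). If $t-s<a_0$, both sides vanish, because $X(t-s,P(s))\le x_0$ and $t-\sigma(s)<a_0\le x_0$. The right-hand side also vanishes for $s>t$. Integrating in $s$, summing over periods and using (\ref{kappa}), we obtain
$$
\mathcal Fb_t=\int_{\R}(\chi\kappa)(t-\sigma(s))\,w(s)\,ds=\int_0^1\kappa(t-\sigma(s))\,w(s)\,ds=b(t).
$$
Finally, $b_{t+n}=b_t$ for all $n\in\N$, so every closed set attracting this solution contains each $b_t$. \qed

\end{document}
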